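\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Pp}{Proposition}[section]
\newtheorem{Thm}[Pp]{Theorem}
\newtheorem{Cor}[Pp]{Corollary}
\newtheorem*{Eone}{Assumption (E1)}
\newtheorem*{Etwo}{Assumption (E2)}
\newtheorem*{Ethree}{Assumption (E3)}
\newtheorem*{Efour}{Assumption (E4)}
\theoremstyle{definition}
\newtheorem*{DynA}{The analytic dynamics (A)}
\newtheorem*{DynS}{The stochastic dynamics (S)}
\newtheorem{Rm}[Pp]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[A short proof of ergodicity for degenerate Kolmogorov equations]
{A short proof of the ergodicity theorem with rate of convergence for
singular degenerate Kolmogorov equations}
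\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A25; Secondary 60J60}
\keywords{Ergodicity; Rate of convergence; Degenerate diffusions;
Time reversal; Hypocoercivity; Langevin dynamics}

\begin{abstract}
We give a proof, little more than a page long, of the abstract ergodicity
theorem of Grothaus and Stilgenbauer. The theorem bounds the $L^2$-error of
time averages for diffusions whose Kolmogorov operator $L$ is degenerate and
may have singular coefficients. We consider observables $Lv+\hat Lw$, where
$\hat L$ belongs to the time-reversed dynamics. The time integral of such an
observable consists of a forward term, a backward term and a boundary term,
and an exact identity links the second moments of the first two. No Poisson
equation is solved and no semigroup is used. The hypotheses are the original
ones, and the resulting constant is never larger. For the Langevin and the
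fiber lay-down dynamics an additional algebraic assumption becomes
unnecessary. In the Langevin case the leading coefficient at high friction is
halved, to its optimal value.
\end{abstract}

\maketitle

\section{Introduction}

In a degenerate diffusion such as the Langevin dynamics, noise enters through
the velocity only, and equilibrium is reached because transport passes it on
to the position. Hypocoercivity makes this mechanism quantitative, see
\cite{Vil09}, \cite{DMS15} and \cite{GS14}. For singular potentials, such as
those of Lennard-Jones type, Conrad and Grothaus \cite{CG10} obtained a rate
of convergence for time averages. They used a martingale method that Grothaus
and Klar \cite{GK08} had devised for a fiber lay-down process. Exponential
convergence for singular potentials was proved later under smoothness and
growth conditions, see \cite{HM19}, \cite{BGH21}, \cite{CHSG22} and
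\cite{CGP26}.

Grothaus and Stilgenbauer \cite{GS15} turned the martingale method into an
abstract theorem. It concerns an operator $L=S-A$ with symmetric part $S$ and
formal adjoint $\hat L=S+A$. Under a microscopic and a macroscopic coercivity
condition and a Kato bound, the time average over $[0,t]$ approaches the space
average at an explicit rate of order $t^{-1}+t^{-1/2}$. Their proof splits the
observable into three summands and solves Poisson equations for the closures
of $S$ and of a macroscopic operator $G$. Much of the work goes into
constructing these solutions and extending operators and estimates to them.

The purpose of this article is to give a simpler proof of that theorem. We
start from two functions $v$ and $w$ and consider the observable
\begin{align*}
f=Lv+\hat Lw .
\end{align*}
Following $v$ forward in time and $w$ backward in time bounds the whole time
integral of $f$ by $\|v-w\|$ and the energies of $v$ and $w$. These energies
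differ by exactly $(f,v-w)$, so only one of them has to be estimated. For a
suitable choice of $v-w$ the required bounds can be read off from the
hypotheses, and the observables so obtained are dense among those of mean zero.

Several ingredients are borrowed. Adding a forward and a backward martingale
is the idea of Lyons and Zheng \cite{LZ88}; for non-reversible processes see
\cite{Wu99} and \cite{KLO12}. Our choice of $v-w$ is the corrector used in
\cite{GK08}, \cite{CG10} and \cite{GS15}, and the computation of the second
moments is the standard one, found in \cite{GS15} as well. Pairs of functions,
one for $L$ and one for $\hat L$, are familiar from variational principles for
non-reversible processes, see \cite{GL14} and \cite{HMW21}. What we add is the
use of one such pair, with its energy identity, in place of the splitting and
the Poisson equations. Remark \ref{Rm_comparison} compares the two proofs in
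detail.

There are other routes to bounds on time averages. One can integrate the
exponential decay of \cite{DMS15} and \cite{GS14}, or invert the generator by
Schur complements \cite{BFLS22}. Both methods require $PAP=0$, where $P$ is the
projection onto the kernel of $S$. A recent and short route is through
Chatterjee's singular value gap \cite{Cha23}. Xu \cite{Xu26} shows that it
controls the variance of time averages, and Eberle and L\"orler \cite{EL26}
bound it from below for degenerate noise. All these arguments work with the
generator of a semigroup and need their estimates on a core for it. The core
property can be hard to establish for singular coefficients, see \cite{CGP26}.
The theorem of \cite{GS15} assumes neither a semigroup, nor a core, nor
$PAP=0$, so these results do not contain it. We know of no earlier proof in
this generality other than the original one.

Section \ref{Sec_results} contains the hypotheses and the statements, and
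Section \ref{Sec_proofs} the proofs. Statements of \cite{GS15} are numbered as
in its arXiv version. In summary, we obtain the following.
\begin{itemize}
\item A self-contained proof of the main theorem \cite[Theo.~2.5]{GS15}, with
an improved constant, and of its variant \cite[Theo.~2.6]{GS15}. See Theorems
\ref{Thm_main} and \ref{Thm_E4}.
\item The rates of \cite{GS15} for the Langevin and the fiber lay-down dynamics
without the algebraic relation used there, and with half the leading
coefficient for strong noise. See Corollary \ref{Cor_kinetic}.
\end{itemize}

\section{Overview of the results}\label{Sec_results}

\subsection{The abstract ergodicity theorem}\label{Sec_abstract}

All assumptions in this subsection are those of \cite[Sec.~2.1]{GS15}, and we
keep their labels.

\begin{DynA}\mbox{}
\begin{itemize}
\item[(A1)] $\mu$ is a Borel probability measure on a separable metric space
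$E$. The real Hilbert space $H=L^2(E,\mu)$ has scalar product $(\cdot,\cdot)$
and norm $\|\cdot\|$.
\item[(A2)] $D$ is a dense subspace of $H$ and an algebra. On $D$ we are given
a symmetric nonpositive operator $S$ and an antisymmetric operator $A$, and we
put $L=S-A$ and $\hat L=S+A$.
\item[(A3)] $(Lu,1)=(\hat Lu,1)=0$ for all $u\in D$.
\end{itemize}
\end{DynA}

Being densely defined and dissipative, $L$, $S$ and $A$ are closable. We use
the same letters for their closures and write $\overline D^L$, $\overline D^S$,
$\overline D^A$ for the domains. The \emph{energy} of $u\in\overline D^L$ is
\begin{align*}
\En(u)=-(Lu,u).
\end{align*}
For $u\in D$ it equals $-(Su,u)$ and also $-(\hat Lu,u)$. Let $(X_t)_{t\ge0}$
be the coordinate process on $C([0,\infty);E)$, and set
\begin{align*}
M^{[u],L}_t=u(X_t)-u(X_0)-\int_0^tLu(X_s)\dd s .
\end{align*}

\begin{DynS}
$\PP$ and $\hat\PP$ are probability laws on $C([0,\infty);E)$ under which every
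$X_t$ has distribution $\mu$. For each $T\ge0$, the law of
$(X_{T-s})_{0\le s\le T}$ under $\PP$ is that of $(X_s)_{0\le s\le T}$ under
$\hat\PP$. For each $u\in D$ the process
\begin{align}\label{eq_N}
\big(M^{[u],L}_t\big)^2-\int_0^t\big(L(u^2)-2uLu\big)(X_s)\dd s,\qquad t\ge0,
\end{align}
is a $\PP$-martingale for the natural filtration, and the same holds with
$\hat L$, $\hat\PP$ in place of $L$, $\PP$.
\end{DynS}

The following proposition is the probabilistic part of the argument.

\begin{Pp}\label{Pp_pair}
Assume (A) and (S). Let $v\in\overline D^L$, $w\in D$ and $f=Lv+\hat Lw$. Then
for all $t>0$
\begin{align}\label{eq_pair}
\Big\|\int_0^tf(X_s)\dd s\Big\|_{L^2(\PP)}
\le2\,\|v-w\|+\sqrt{2t}\,\Big(\sqrt{\En(v)}+\sqrt{\En(w)}\Big),
\end{align}
and the two energies are related by
\begin{align}\label{eq_balance}
\En(v)=\En(w)-(f,v-w).
\end{align}
\end{Pp}

We turn to the ergodicity conditions. Let $P$ be the orthogonal projection of
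$H$ onto the kernel $H_P$ of $(S,\overline D^S)$, and let $D_P=P(D)$.

\begin{Eone}[Microscopic coercivity]
The operator $(S,D)$ is essentially selfadjoint on $H$, and for some
$\Lambda_m>0$
\begin{align*}
-(Su,u)\ge\Lambda_m\|u-Pu\|^2\quad\text{for all }u\in D.
\end{align*}
\end{Eone}

The remaining assumptions include the domain condition
\begin{align}\label{eq_domain}
D_P\subset\overline D^A,\qquad
A(D_P)\subset\overline D^A\cap\overline D^S\cap\overline D^L,\qquad
L=S-A\ \text{ on }A(D_P).
\end{align}
It allows us to define the macroscopic operator $G\colon D_P\to H_P$ by
$Gg=PA^2g$.

\begin{Etwo}[Kato bound]
Condition \eqref{eq_domain} holds, and for some $c_1,c_2\in[0,\infty)$
\begin{align*}
\|LAg\|\le c_1\|Gg\|+c_2\|g\|\quad\text{for all }g\in D_P.
\end{align*}
\end{Etwo}

\begin{Ethree}[Macroscopic coercivity]
Condition \eqref{eq_domain} holds, $1\in H_P$, the operator $(G,D_P)$ is
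essentially selfadjoint on $H_P$, and for some $\Lambda_M>0$
\begin{align*}
-(Gg,g)\ge\Lambda_M\|g-(g,1)\|^2\quad\text{for all }g\in D_P.
\end{align*}
\end{Ethree}

In \cite{GS15} it is also part of (E3) that the closure of $G$ annihilates the
constants. We shall not use this.

\begin{Thm}\label{Thm_main}
Assume (A), (S) and (E1)--(E3), and put
\begin{align*}
c=c_1+\frac{c_2}{\Lambda_M},\qquad
a=\frac{1+c}{\sqrt{\Lambda_m}},\qquad
b=\frac{\min\{1,c\}}{\sqrt{\Lambda_M}} .
\end{align*}
Then for all $f\in L^2(E,\mu)$ and $t>0$
\begin{align}\label{eq_rate}
\Big\|\frac1t\int_0^tf(X_s)\dd s-\int_Ef\dd\mu\Big\|_{L^2(\PP)}
\le\sqrt2\,\Big(\frac{\kappa_1}{t}+\frac{\kappa_2}{\sqrt t}\Big)
\Big\|f-\int_Ef\dd\mu\Big\|,
\end{align}
where
\begin{align*}
\kappa_1=\frac{\sqrt2}{\sqrt{\Lambda_M}}\qquad\text{and}\qquad
\kappa_2=\frac a2+\sqrt{\frac{a^2}4+b}\,.
\end{align*}
\end{Thm}

Both $(a/2+\sqrt b)^2$ and $(a/2+b/a)^2$ are at least $a^2/4+b$. Hence
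\begin{align}\label{eq_kappa}
\kappa_2\le a+\min\big\{\sqrt b,\ b/a\big\}.
\end{align}
As $b\le c/\sqrt{\Lambda_M}$, inequality \eqref{eq_rate} remains true with
$\kappa_2$ replaced by
\begin{align*}
\frac{c_1+1}{\sqrt{\Lambda_m}}+\frac{c_2}{\sqrt{\Lambda_m}\,\Lambda_M}
+\sqrt{\frac{c_1}{\sqrt{\Lambda_M}}+\frac{c_2}{\Lambda_M\sqrt{\Lambda_M}}}\,,
\end{align*}
and this is \cite[Theo.~2.5]{GS15}. The variant \cite[Theo.~2.6]{GS15}, which
we state next, has one more hypothesis.

\begin{Efour}[Algebraic relation]
Condition \eqref{eq_domain} holds, and for some $c_3\ge0$
\begin{align*}
(SAg,Ag)=c_3\,(Gg,g)\quad\text{for all }g\in D_P.
\end{align*}
\end{Efour}

\begin{Thm}\label{Thm_E4}
Assume (A), (S) and (E1)--(E4). Then \eqref{eq_rate} also holds with $\kappa_2$
replaced by $a+\sqrt{c_3/\Lambda_M}$.
\end{Thm}

Both theorems come from Proposition \ref{Pp_pair} with $v=w+Ag$, where
$g\in D_P$ has mean zero.

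\begin{Rm}\label{Rm_comparison}
The original proof starts from $f$ and solves for the correctors. It rests on
the following auxiliary results of \cite{GS15}.
\begin{itemize}
\item[(i)] The closures of $S$ and of $G$ have closed range (Lemma 3.12).
\item[(ii)] $LAP$ extends to an operator $[LAP]$ on the domain of the closure
of $G$, and the extension retains its algebraic properties (Lemma 2.4(i)).
\item[(iii)] Centered elements of $H_P$ are orthogonal to the kernel of that
closure (Lemma 2.4(ii)).
\item[(iv)] Time averages of functions in $H_P^\perp$ obey a separate bound
(Proposition 2.3).
\end{itemize}
The summands $f-Pf$, $Pf-[LAP]g$ and $[LAP]g$ are then estimated one at a time.
Our proof uses none of (i)--(iv). The correctors $w$ and $g$ stay in $D$ and
$D_P$, where the hypotheses apply as stated. There is one estimate of a time
integral, followed by one orthogonality argument.

The original proof must also bound the energy of $Ag$. Doing so through (E2)
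costs a factor $\sqrt c$, and (E4) serves to avoid this loss. By
\eqref{eq_balance}, that energy does not occur in the proof of Theorem
\ref{Thm_main} at all. This is why the constant improves.
\end{Rm}

\subsection{Application to the Langevin and the fiber lay-down dynamics}
\label{Sec_applications}

Two models with a potential $\Phi$ are treated in \cite{GS15}. The first is the
$N$-particle Langevin dynamics
\begin{align}\label{eq_Langevin}
\mathrm dx_t=\omega_t\dd t,\qquad
\mathrm d\omega_t=-\alpha\,\omega_t\dd t-\beta^{-1}\nabla\Phi(x_t)\dd t
+\sqrt{2\alpha/\beta}\dd W_t .
\end{align}
The second is the fiber lay-down dynamics on
$\mathbb R^d\times\mathbb S^{d-1}$ with noise amplitude $\sigma$. Let $\gamma$
be the spectral gap of $\Delta-\nabla\Phi\cdot\nabla$ in
$L^2(e^{-\Phi}\mathrm dx)$. Under conditions (C0)--(C3) of \cite{GS15} on
$\Phi$, the abstract hypotheses are verified in \cite[Sec.~3.4, 3.5]{GS15} with
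\begin{align*}
(\Lambda_m,\Lambda_M)=\Big(\alpha,\frac\gamma\beta\Big)\qquad\text{and}\qquad
(\Lambda_m,\Lambda_M)=\Big(\frac{\sigma^2(d-1)}2,\frac\gamma d\Big),
\end{align*}
respectively. In both cases $c_3=\Lambda_m$ and
\begin{align}\label{eq_c}
c=\frac{\Lambda_m}{\sqrt{\Lambda_M}}+K,
\end{align}
where $K\ge0$ depends only on $\Phi$ and the dimension. We do not revisit these
verifications. They play no part in our proofs and are quoted only to compare
the rates.

\begin{Cor}\label{Cor_kinetic}
In the situation of Theorem \ref{Thm_main}, suppose that \eqref{eq_c} holds
with $K\ge0$. Then
\begin{align*}
\kappa_2\le\sqrt{\frac{\Lambda_m}{\Lambda_M}}+\frac{1+K}{\sqrt{\Lambda_m}}
+\min\bigg\{\sqrt{\frac{\Lambda_m}{\Lambda_M}},\
\frac1{\sqrt{\Lambda_m}}\bigg\}.
\end{align*}
\end{Cor}

\begin{Rm}
The first entry of the minimum gives exactly the rates of
\cite[Theo.~2.11, 2.14]{GS15}, now without (E4). The second entry halves their
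leading term as $\alpha\to\infty$ or $\sigma\to\infty$. For
\eqref{eq_Langevin}, the coefficient $\sqrt2\,\kappa_2$ of $t^{-1/2}$ becomes
$\sqrt{2\alpha\beta/\gamma}+O(\alpha^{-1/2})$. This leading term cannot be
lowered in general. Indeed, let $e^{-\Phi}\mathrm dx$ be the standard Gaussian
measure on $\mathbb R$, so that $\gamma=1$, and let $f(x,\omega)=x$, which has
mean zero and norm one. Integrating \eqref{eq_Langevin} gives
\begin{align*}
\int_0^tx_s\dd s=\sqrt{2\alpha\beta}\,W_t-\alpha\beta\,(x_t-x_0)
-\beta\,(\omega_t-\omega_0).
\end{align*}
In equilibrium the last two terms are bounded in $L^2$ uniformly in $t$. So
$t^{-1/2}\|\int_0^tx_s\dd s\|_{L^2}\to\sqrt{2\alpha\beta}$ as $t\to\infty$.
\end{Rm}

\section{Definitions and proofs}\label{Sec_proofs}

\subsection{Basics about time integrals and closures}

Fix $t>0$ and write $Jf=\int_0^tf(X_s)\dd s$. The process $X$ is jointly
measurable, since its paths are continuous, and each $X_s$ has law $\mu$. By
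Fubini's theorem, for $f\in L^1(\mu)$ the variable $Jf$ is almost surely well
defined and has mean $t\int f\dd\mu$, under $\PP$ and under $\hat\PP$. With the
Cauchy--Schwarz inequality we get
\begin{align}\label{eq_J}
\|f(X_s)\|_{L^2(\PP)}=\|f\|,\qquad\|Jf\|_{L^2(\PP)}\le t\,\|f\|
\qquad\text{for }f\in H.
\end{align}

Relations that are continuous in the graph norm pass from an operator to its
closure. Thus $S$ stays symmetric, $A$ stays antisymmetric, and
\begin{align}\label{eq_closure}
\En(v)\ge0,\quad(Lv,1)=0,\quad(Lv,w)=(v,\hat Lw)
\qquad\text{for }v\in\overline D^L,\ w\in D.
\end{align}
The range of a symmetric operator is orthogonal to its kernel, so $PS=0$ on
$\overline D^S$. Under \eqref{eq_domain}, this and the antisymmetry of $A$ give
\begin{align}\label{eq_G}
PLAg=-Gg,\qquad\|Ag\|^2=-(Gg,g)\qquad\text{for }g\in D_P.
\end{align}

\subsection{Proofs to Section \ref{Sec_abstract} (The abstract ergodicity
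theorem)}

\begin{proof}[Proof of Proposition \ref{Pp_pair}]
The martingale \eqref{eq_N} starts at zero. So for $v\in D$, by (A3),
\begin{align*}
\EE\big[(M^{[v],L}_t)^2\big]=t\int_E\big(L(v^2)-2vLv\big)\dd\mu=2t\,\En(v).
\end{align*}
By \eqref{eq_J} the outer terms are continuous in the graph norm of $L$, so
they agree for all $v\in\overline D^L$. In the same way $M^{[w],\hat L}_t$ has
second moment $2t\,\En(w)$ under $\hat\PP$. Reversing time on $[0,t]$ in the
latter statement, we find that
\begin{align*}
M=v(X_t)-v(X_0)-JLv\qquad\text{and}\qquad\hat M=w(X_0)-w(X_t)-J\hat Lw
\end{align*}
have norms $\sqrt{2t\,\En(v)}$ and $\sqrt{2t\,\En(w)}$ in $L^2(\PP)$. Adding
them yields
\begin{align*}
Jf=(v-w)(X_t)-(v-w)(X_0)-M-\hat M,
\end{align*}
and \eqref{eq_pair} follows from the triangle inequality. Finally, the mixed
terms in $(Lv+\hat Lw,v-w)$ cancel by \eqref{eq_closure}. What remains is
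$-\En(v)+\En(w)$, which proves \eqref{eq_balance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
Let $H_0=\{f\in H:(f,1)=0\}$. After subtracting the mean and multiplying by
$t$, the claim reads
\begin{align}\label{eq_goal}
\|Jf\|_{L^2(\PP)}\le\Big(\frac2{\sqrt{\Lambda_M}}+\sqrt{2t}\,\kappa_2\Big)\|f\|
\qquad\text{for }f\in H_0.
\end{align}
Both sides are continuous in $f$ by \eqref{eq_J}. The linear space
\begin{align*}
V=\{2Sw+LAg\ :\ w\in D,\ g\in D_P\cap H_0\}
\end{align*}
lies in $H_0$ by (A3) and \eqref{eq_closure}. We prove \eqref{eq_goal} on $V$
and then show that $V$ is dense in $H_0$.

\smallskip
\textit{Step 1: The estimate on $V$.}
Let $f=2Sw+LAg$ with $w$ and $g$ as above. Then $f=Lv+\hat Lw$ with
$v=w+Ag\in\overline D^L$. By (E3) and \eqref{eq_G},
\begin{align*}
\Lambda_M\|g\|^2\le\|Ag\|^2\le\|Gg\|\,\|g\|.
\end{align*}
Hence $\|g\|\le\|Gg\|/\Lambda_M$ and $\|Ag\|\le\|Gg\|/\sqrt{\Lambda_M}$. Since
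$-Gg=PLAg=Pf$, we have $\|Gg\|\le\|f\|$ and, by (E2),
$\|Gg\|\le\|LAg\|\le c\,\|f\|$. Therefore
\begin{align}\label{eq_bounds}
\|Ag\|\le b\,\|f\|\qquad\text{and}\qquad
2\,\|Sw\|=\|f-LAg\|\le(1+c)\,\|f\|.
\end{align}
From $PSw=0$ and (E1) we get
$\En(w)=-(Sw,w-Pw)\le\|Sw\|\sqrt{\En(w)/\Lambda_m}$. Together with
\eqref{eq_bounds} and \eqref{eq_balance} this gives
\begin{align}\label{eq_energies}
\En(w)\le\frac{a^2}4\,\|f\|^2,\qquad
\En(v)=\En(w)-(f,Ag)\le\Big(\frac{a^2}4+b\Big)\|f\|^2.
\end{align}
As $\|v-w\|=\|Ag\|\le\|f\|/\sqrt{\Lambda_M}$, inequality \eqref{eq_pair} yields
\eqref{eq_goal}.

\smallskip
\textit{Step 2: Density.}
Let $z\in H_0$ be orthogonal to $V$. Taking $g=0$ gives $(z,Sw)=0$ for all
$w\in D$. So $z\in H_P$, because $(S,D)$ is essentially selfadjoint. Taking
$w=0$ and using \eqref{eq_G}, we see that the linear functional
$g\mapsto(z,Gg)$ on $D_P$ vanishes wherever $g\mapsto(1,g)$ does. Thus there is
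$\lambda\in\mathbb R$ with
\begin{align*}
(z,Gg)=\lambda\,(1,g)\quad\text{for all }g\in D_P.
\end{align*}
As $(G,D_P)$ is essentially selfadjoint on $H_P$, this says that $z$ lies in
the domain of the closure $\overline G$ and that $\overline Gz=\lambda1$. The
inequality in (E3) passes to $\overline G$ and gives
$\Lambda_M\|z\|^2\le-\lambda\,(1,z)=0$. Hence $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_E4}]
Only the bound on $\En(v)$ in \eqref{eq_energies} changes. By
\eqref{eq_domain}, the antisymmetry of $A$, (E4) and \eqref{eq_G}, we have
$\En(Ag)=-(SAg,Ag)=c_3\|Ag\|^2$. Since $\En$ is a nonnegative quadratic form on
$\overline D^L$, its square root is a seminorm. So
\[
\sqrt{\En(v)}+\sqrt{\En(w)}\le2\sqrt{\En(w)}+\sqrt{c_3}\,\|Ag\|
\le\Big(a+\sqrt{c_3/\Lambda_M}\Big)\|f\|.\qedhere
\]
\end{proof}

\subsection{Proofs to Section \ref{Sec_applications} (The applications)}

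\begin{proof}[Proof of Corollary \ref{Cor_kinetic}]
Put $p=\sqrt{\Lambda_m/\Lambda_M}$ and $q=1/\sqrt{\Lambda_m}$. Then $b\le pq$,
and \eqref{eq_c} gives $a=p+(1+K)q\ge\max\{p,q\}$. Hence $b/a\le\min\{p,q\}$,
and the claim follows from \eqref{eq_kappa}.
\end{proof}

\end{document}
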